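# Thermal cloud and spin phases of spin-$f$ Bose-Einstein condensates beyond the Hartree-Fock approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal cloud of a spinor Bose-Einstein condensate is usually described in the Hartree-Fock approximation, whose error is not controlled. In this work, we derive its spin structure from the many-body Gibbs state. For any integer spin $f$, any stable set of regularized contact interactions and any fixed temperature below the critical one, we obtain the pressure in the thermodynamic limit through order $g^{3/2}$ in the coupling, with matching upper and lower bounds. The result determines which mean-field ground states survive, and it gives the density matrix of the cloud through the square root of a single matrix. No symmetry or nondegeneracy of the condensate is assumed. We obtain analytical spectra for the $|f,m\rangle$, NOON and all five platonic phases, and show that Hartree-Fock theory misses a term as large as the whole anisotropy of the cloud. For spin 2, we prove thermal order by disorder and find the thermal shifts of the phase boundaries in closed form.

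## I. Introduction

Bose-Einstein condensates (BECs) of atoms with spin display many ordered phases, whose point groups range from axial symmetry to those of the platonic solids [1]. Mean-field (MF) theory describes them at zero temperature. At finite temperature, the condensate polarizes the noncondensed atoms, and these in turn act on the phase diagram.

The usual description of this effect is the Hartree-Fock (HF) approximation [2]. Serrano-Ensástiga and Mireles [3,4] combined it with the Majorana representation to characterize the cloud of a condensate with a given point group. Symmetry fixes the multipoles of the cloud up to a few amplitudes, which are then found from the HF equations. For spin 2, they reported that only the polar and square members of the nematic family survive, that the cyclic-polar boundary moves with temperature, and that the ferromagnetic boundaries do not.

HF theory omits the anomalous terms of Bogoliubov theory. Within the latter, Turner *et al.* [5] and Song *et al.* [6] predicted the selection among nematic states, and Ref. [5] gives its thermal free energy. Spectra and zero-temperature boundary shifts are found in Refs. [7,8]. These calculations assume a condensate with Gaussian fluctuations.

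Rigorous results at temperatures comparable to the critical one concern mostly spinless atoms. The first-order free energy is known [9]. The next term, due to Lee and Yang [10], has been established in the mean-field scaling limit [11], and recently as an upper bound for the dilute gas in the thermodynamic limit [12]. Order by disorder has been proved for classical lattice spins [13]. We know of no corresponding theorem for a spinor Bose gas.

In this work, we prove a two-sided formula of Lee-Yang type for arbitrary spin, and extract from it the spin phase and the thermal cloud. The proof encloses the quantum gas between two classical field theories. It uses coherent-state entropy inequalities, as in Refs. [14,15], and the splitting of a field into a Gaussian part and a regular shift, as in Ref. [16]. The paper is organized as follows. Section II presents the model and the theorem. Section III gives the cloud of the symmetric phases, and Sec. IV treats the spin-2 phase diagram. Section V contains the conclusions, and the appendices contain the proof.

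## II. Theory

### A. Spinor BEC Hamiltonian

We consider atoms of mass $M$ and integer spin $f$ in a periodic box of side $L$. With $d=2f+1$ and $\epsilon_{\boldsymbol k}=\hbar^2k^2/2M$, the grand-canonical Hamiltonian is

$$
\hat H=\sum_{\boldsymbol k,m}(\epsilon_{\boldsymbol k}-\mu)\hat a^\dagger_{\boldsymbol km}\hat a_{\boldsymbol km}
+\int d\boldsymbol r\Big[\frac12\sum_{mnpq}\mathcal W_{mn,pq}\hat\psi_m^\dagger\hat\psi_n^\dagger\hat\psi_q\hat\psi_p-j^\dagger\hat\psi-\hat\psi^\dagger j\Big].
\tag{1}
$$

Here $\mathcal W=\sum_{F\text{ even}}(g_F+\delta g_F)\Pi_F$, and $\Pi_F$ projects a pair onto total spin $F$. The small detunings $\delta g_F$ will resolve the phase boundaries. The constant spinor $j$ is a weak symmetry-breaking field.

A contact interaction needs a regularization. We keep the modes with $\epsilon_{\boldsymbol k}\le K^2k_BT$, where $K\to\infty$ as specified below. We write $\beta=1/k_BT$, $Z=\mathrm{Tr}\,e^{-\beta\hat H}$, and $\mathcal P=k_BTL^{-3}\ln Z$ for the pressure.

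### B. Mean-field approximation and weak-coupling limit

The MF interaction is the quartic form $e(\Phi)=\sum_Fg_F\|\Pi_F(\Phi\otimes\Phi)\|^2$, and $\delta e$ is defined likewise from $\delta g_F$. Our only assumption on the couplings is stability,

$$
g\equiv\min_{|\Phi|=1}e(\Phi)>0 .
$$

The unit spinors that attain the minimum form the set $\mathcal G$ of MF ground states.

Let $\lambda$ be the thermal de Broglie wavelength and $n_T=\mathrm{Li}_{3/2}(1)/\lambda^3$. We parametrize the chemical potential by a density $N^c>0$,

$$
\mu=\bar g\,n_T+gN^c,\qquad \bar g=\frac2d\sum_F(2F+1)(g_F+\delta g_F),
\tag{2}
$$

and define

$$
\xi=\frac{\hbar}{\sqrt{2MgN^c}},\qquad h=\frac{k_BT}{g(N^c)^2\xi^3},\qquad \gamma=\frac{k_BT}{4\pi}\Big(\frac{2M}{\hbar^2}\Big)^{3/2}.
$$

The weak-coupling limit is $g\to0$ at fixed $T$ and $N^c$, so that $h\propto\sqrt g$. The ratios $g_F/g$ and $\delta g_F/(gh)$, and the spinor $\eta=\beta\xi^3\sqrt{N^c}\,j$, are also fixed. The cutoff $K$ grows as any fixed power $\ln^p(1/h)$ with $p\ge1$.

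For $\Phi\in\mathcal G$, expand $\frac12e(\psi)-gN^c|\psi|^2$ about $\psi=\sqrt{N^c}\,\Phi$. The second-order term in the deviation $w$ is $\mathrm{Re}(w^\dagger\mathcal Hw)$, where

$$
\begin{gathered}
\mathcal Hw=Aw+Bw^*,\\
A_{mn}=2N^c\sum_Fg_F\langle m,\Phi|\Pi_F|n,\Phi\rangle-gN^c\delta_{mn},\qquad
B_{mn}=N^c\sum_Fg_F\langle m,n|\Pi_F|\Phi,\Phi\rangle .
\end{gathered}
\tag{3}
$$

Thus $\mathcal H$ is a nonnegative symmetric operator on $\mathbb C^d\simeq\mathbb R^{2d}$. We denote real traces by $\mathrm{tr}$ and complex ones by $\mathrm{Tr}$. The complex-linear part of $\sqrt{\mathcal H}$ is the Hermitian matrix $R$ given by

$$
Rw=\tfrac12\big[\sqrt{\mathcal H}\,w-i\sqrt{\mathcal H}(iw)\big].
\tag{4}
$$

### C. Beyond the Hartree-Fock approximation

We define the thermal cloud by the exact Gibbs expectation

$$
\rho^{nc}_{mn}=L^{-3}\sum_{|\boldsymbol k|>\delta/\xi}\langle\hat a_{\boldsymbol kn}^\dagger\hat a_{\boldsymbol km}\rangle ,
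$$

and introduce on $\mathcal G$ the function

$$
\omega(\Phi)=\tfrac12(N^c)^2\delta e(\Phi)-2\sqrt{N^c}\,\mathrm{Re}(j^\dagger\Phi)-\frac\gamma3\,\mathrm{tr}\,\mathcal H(\Phi)^{3/2}.
\tag{5}
$$

All three terms scale as $k_BT/\xi^3\propto g^{3/2}$. Limits are taken in the order $L\to\infty$, $g\to0$, $\delta\to0$. The error estimates hold for both the upper and the lower limit in $L$.

**Theorem.** *Let $f\ge0$ be any integer and let $g>0$.*

*(i) With $\mathcal P_{\rm id}=d\,k_BT\,\mathrm{Li}_{5/2}(1)/\lambda^3$, the pressure is*

$$
\mathcal P=\mathcal P_{\rm id}+d\,n_T\Big(\mu-\frac{\bar gn_T}2\Big)+\frac{g(N^c)^2}2-\min_{\mathcal G}\omega+o(g^{3/2}).
\tag{6}
$$

*(ii) Every limit point of $\langle\hat\psi\rangle/\sqrt{N^c}$ lies in the convex hull of the minimizers of $\omega$.*

*(iii) If $\omega$ has a unique minimizer $\Phi$, then $\langle\hat\psi\rangle\to\sqrt{N^c}\,\Phi$ and*

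$$
\rho^{nc}=n_T\mathbb 1-\gamma R(\Phi)+o(g^{1/2}).
\tag{7}
$$

Since $\mathcal P$ is convex in $\mu$, Eq. (6) shows that the total density tends to $N^c+d\,n_T$. Every temperature between zero and the critical one is therefore covered. For $f=0$ and $g=4\pi\hbar^2a/M$, the last term of Eq. (5) is $-\frac{16\sqrt\pi}{3}k_BT(aN^c)^{3/2}$, in agreement with Refs. [10,12].

The *equilibrium phases* are the minimizers of $\omega$ at $j=0$. Each of them becomes the unique minimizer when $\eta=t\Phi$, for arbitrarily small $t>0$. By (ii), no other unit spinor can be reached with arbitrarily small $\eta$, because it lies outside their convex hull. If $\mathcal G$ is a single symmetry orbit, all its points are equilibrium phases.

## III. Spin phases and magnetic moments

Every unitary or antiunitary symmetry of the interaction that fixes $\Phi$ commutes with $\mathcal H$, and hence with $R$. The cloud (7) thus has the point group of the condensate, and its Majorana constellations are of the types found in Ref. [3]. Their amplitudes are now explicit. For the tensor operators $T_{\sigma q}$ with $\sigma\ge1$,

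$$
\mathrm{Tr}(\rho^{nc}T^\dagger_{\sigma q})=-\gamma\,\mathrm{Tr}(RT^\dagger_{\sigma q})+o(g^{1/2}),
$$

which determines all the multipolar magnetic moments to this order.

Let us compare with HF theory. There the eigenvalues of the cloud are $\mathrm{Li}_{3/2}(e^{-\beta\kappa_\nu})/\lambda^3\simeq n_T-\gamma\sqrt{\kappa_\nu}$, and the energies $\kappa_\nu$ reduce at leading order to the eigenvalues of $A$. HF theory therefore replaces $R$ by $\sqrt A$.

Write $\sqrt{\mathcal H}=R+R'$ with $R'$ antilinear. Squaring gives $A=R^2+R'^2$, with $R'^2\ge0$. Moreover $R'\ne0$, because $\Phi^\dagger B\Phi^*=gN^c$. Operator monotonicity of the square root yields

$$
R\le\sqrt A,\qquad R\ne\sqrt A .
\tag{8}
$$

Hence HF theory underestimates the cloud in every phase, by a matrix of the same order $\sqrt g$ as the anisotropy itself. For example, $\mathcal H\Phi=2gN^c\Phi$ and $\mathcal H(i\Phi)=0$. The thermal population of the condensed spinor is then $n_T-\gamma\sqrt{gN^c/2}$, whereas HF theory gives $n_T-\gamma\sqrt{gN^c}$.

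We now list the eigenvalues $\Lambda_\nu$ of $\rho^{nc}$, up to $o(g^{1/2})$, assuming in each case that $\Phi$ is the selected phase. The reduction by point groups is the one used for collective modes in Ref. [17].

### A. $|f,m\rangle$ phases

Axial symmetry allows $\mathcal H$ to couple $w_{m+n}$ only to $w^*_{m-n}$. The blocks are at most $2\times2$, and a nonzero block $Y\ge0$ has

$$
\sqrt Y=\frac{Y+\sqrt{\det Y}}{\sqrt{\mathrm{Tr}\,Y+2\sqrt{\det Y}}}.
\tag{9}
$$

In the ferromagnetic (FM) phase $|f,f\rangle$, the matrix $B$ acts only on the condensed level. In terms of Clebsch-Gordan coefficients,

$$
A_{mm}=N^c\Big[2\sum_Fg_F\big(C^{F,f+m}_{ff,fm}\big)^2-g_{2f}\Big].
$$

Then $\Lambda_m=n_T-\gamma\sqrt{A_{mm}}$ for $m<f$, and $\Lambda_f=n_T-\gamma\sqrt{A_{ff}/2}$.

### B. Polar and NOON spin phases

Suppose that $\Phi$ is invariant under time reversal $\mathcal T$, and use a basis in which $\mathcal T$ is complex conjugation. Then $\mathcal H$ acts as $A+B$ on $\mathrm{Re}\,w$ and as $A-B$ on $\mathrm{Im}\,w$, so that

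$$
R=\tfrac12\big(\sqrt{A+B}+\sqrt{A-B}\big).
$$

Let $\rho^c_\sigma$ be the rank-$\sigma$ part of $\rho^c=N^c\Phi\Phi^\dagger$. Recoupling the angular momenta in Eq. (3) gives

$$
A\pm B=\sum_{\sigma\text{ even}}(a_\sigma\pm g_\sigma)\rho^c_\sigma-gN^c,\qquad
a_\sigma=2\sum_F(2F+1)g_F\begin{Bmatrix}f&f&F\\f&f&\sigma\end{Bmatrix}.
\tag{10}
$$

If an irreducible representation $\nu$ of the point group occurs once, with projector $\Pi_\nu$, Schur's lemma gives

$$
\Lambda_\nu=n_T-\frac\gamma2\Big(\sqrt{E_\nu^+}+\sqrt{E_\nu^-}\Big),\qquad E^\pm_\nu=\frac{\mathrm{Tr}[\Pi_\nu(A\pm B)]}{\mathrm{Tr}\,\Pi_\nu}.
\tag{11}
$$

No representation is repeated for the polar or NOON phases, so Eq. (11) is their full spectrum for every $f$.

### C. Platonic phases

The octahedron, cube, icosahedron and dodecahedron phases are invariant under $\mathcal T$. Their spin spaces decompose as follows.

| Phase | $f$ | Representations |
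|---|---|---|
| Octahedron | 3 | $A_2+T_1+T_2$ |
| Cube | 4 | $A_1+E+T_1+T_2$ |
| Icosahedron | 6 | $A+T_1+G+H$ |
| Dodecahedron | 10 | $A+T_1+T_2+G+2H$ |

Equation (11) gives all the eigenvalues except those of the repeated $H$, for which Eq. (9) applies.

As an example, take the octahedron. On $(A_2,T_2,T_1)$, the cubic tensors of ranks 4 and 6 have eigenvalues proportional to $(6,1,-3)$ and $(12,-9,5)$ [18]. Hence $\rho^c_0$, $\rho^c_4$ and $\rho^c_6$ equal $N^c$ times $(1,1,1)/7$, $(6,1,-3)/11$ and $(24,-18,10)/77$, which fixes $B$. The matrix $A$ follows from the phase mode $E^-_{A_2}=0$, the rotation modes $E^+_{T_2}=0$, and $\mathrm{Tr}A=N^c(a_0-7g)$. In units of $N^c$, the remaining values are $E^+_{A_2}=2g$ and

$$
E^-_{T_2}=\frac{36g_6-14g_4-22g_0}{77},\quad
E^+_{T_1}=\frac{10(7g_6-18g_4+11g_2)}{231},\quad
E^-_{T_1}=\frac{10g_6-54g_4+110g_2-66g_0}{231}.
$$

The tetrahedron, or cyclic (C), phase has $f=2$ and breaks $\mathcal T$. With the couplings of Eq. (12) below, $\mathcal H/N^c$ has the eigenvalue $2c_0$ on $\Phi$, $2c_2/5$ on the complex line of $\mathcal T\Phi$, and $4c_1$ on the real span of the three orthogonal vectors $F_\alpha\Phi$. Its other eigenvalues vanish. Therefore

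$$
\frac{n_T-\Lambda_\nu}{\gamma\sqrt{N^c}}=\sqrt{c_0/2},\qquad\sqrt{2c_2/5},\qquad\sqrt{c_1}\ \ (\text{three times}).
$$

## IV. Finite temperatures

We now minimize $\omega$ for spin 2. On unit spinors [1],

$$
e(\Phi)=c_0+c_1|\langle\boldsymbol F\rangle|^2+\frac{c_2}5s^2,\qquad s=|\Phi^\dagger\mathcal T\Phi| .
\tag{12}
$$

In the real basis, any $\psi=x+iy$ obeys

$$
|\psi^\dagger\mathcal T\psi|^2=|\psi|^4-4\big[|x|^2|y|^2-(x\cdot y)^2\big].
\tag{13}
$$

Suppose that $\langle\boldsymbol F\rangle=0$, and let $q_\alpha$ be the eigenvalues of $\mathrm{Re}\langle F_\alpha F_{\alpha'}\rangle$. They satisfy $\sum q_\alpha=6$ and $\sum(q_\alpha-2)^2=6s^2$. The second identity holds because every quartic invariant is a combination of the three terms in Eq. (12), and the cyclic and polar states fix the coefficients. Thus $q_\alpha=2+2s\cos(\theta+2\pi\alpha/3)$.

At fixed $s$, only the product $p=q_1q_2q_3$ varies. Differentiating the characteristic polynomial gives, for any smooth $\Psi$,

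$$
\frac{d}{dp}\sum_\alpha\Psi(q_\alpha)=\sum_\alpha\frac{\Psi'(q_\alpha)}{\prod_{\alpha'\ne\alpha}(q_\alpha-q_{\alpha'})}=\tfrac12\Psi'''(\bar q),
\tag{14}
$$

with $\bar q$ between the extreme $q_\alpha$. The last step is the mean-value theorem for divided differences.

### A. Nematic family

For $c_2<\min(0,20c_1)$, the set $\mathcal G$ consists of the real spinors, up to a phase. By Eqs. (12) and (13), the nonzero eigenvalues of $\mathcal H/N^c$ are $2g$, $-2c_2/5$ and $-2c_2/5+2c_1q_\alpha$.

The function $\Psi(q)=(-2c_2/5+2c_1q)^{3/2}$ has a third derivative with the sign of $-c_1$. By Eq. (14), $\omega$ is strictly monotonic in $p$ when $c_1\neq0$. The equilibrium phase is therefore polar (P), with $q=(0,3,3)$, for $c_1>0$. It is square (S), with $q=(1,1,4)$, for $c_1<0$. This proves the selection predicted in Refs. [5,6] and reported in Ref. [3].

### B. C-P boundary

Take $c_1>0$ and $c_2=0$, with a detuning $\delta c_2$. Then $\mathcal G$ contains all unmagnetized states, and the nonzero eigenvalues of $\mathcal H/N^c$ are $2c_0$ and $2c_1q_\alpha$. By Eq. (14), at fixed $s$ the sum $\sum q_\alpha^{3/2}$ is at most its value at $q=(2-2s,2+s,2+s)$. Consequently

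$$
\omega-\omega_{\rm C}\ge\frac{\delta c_2(N^c)^2}{10}s^2-\frac\gamma3(2c_1N^c)^{3/2}\Delta(s),
$$

with equality for C and P, where

$$
\Delta(s)=(2-2s)^{3/2}+2(2+s)^{3/2}-3\cdot2^{3/2}
=2^{3/2}\sum_{n\ge2}\left|\binom{3/2}{n}\right|\big[1+(-1)^n2^{1-n}\big]s^n .
$$

All coefficients are positive, so $\Delta(s)<s^2\Delta(1)$ for $0<s<1$. No intermediate state is ever a minimizer. Since $\Delta(1)=6(\sqrt3-\sqrt2)$, the transition from P to C occurs at

$$
c_2^{\rm C\text{-}P}=40(\sqrt6-2)\,\frac{\gamma\,c_1^{3/2}}{\sqrt{N^c}}+o(g^{3/2}).
\tag{15}
$$

### C. FM-S boundary

Take $c_2=20c_1<0$, with a detuning $\delta c_2$. Choose the phase of $\Phi=x+iy$ so that $x\perp y$. Then $|\langle\boldsymbol F\rangle|\le4|x||y|=2\sqrt{1-s^2}$. Equality holds only for the nematic states and for the rotations of

$$
\cos\vartheta\,|2,2\rangle+\sin\vartheta\,|2,-2\rangle,\qquad s=\sin2\vartheta,\quad 0\le\vartheta\le\pi/4 .
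$$

Up to a phase, these states form $\mathcal G$. Among the nematic ones, S is the lowest by Eq. (14), and it is the endpoint $\vartheta=\pi/4$ of this family.

Along the family, the levels $m=\pm2$ contribute only the eigenvalue $2gN^c$ and zeros. Expanding Eq. (12) in the other levels gives the quadratic form

$$
|c_1|N^c\Big[4\big(|w_0|^2-s\,\mathrm{Re}\,w_0^2\big)+6\,\big|\sin\vartheta\,w_1+\cos\vartheta\,w_{-1}^*\big|^2\Big].
\tag{16}
$$

Only the eigenvalues $4|c_1|N^c(1\pm s)$ depend on $\vartheta$. Hence

$$
\omega-\omega_{\rm FM}=\frac{\delta c_2(N^c)^2}{10}s^2-\frac\gamma3(4|c_1|N^c)^{3/2}\big[(1+s)^{3/2}+(1-s)^{3/2}-2\big].
$$

The bracket is a series in $s^2$ with positive coefficients, so the transition is again direct. It occurs at

$$
c_2^{\rm FM\text{-}S}=20c_1+\frac{160}3(\sqrt2-1)\,\frac{\gamma\,|c_1|^{3/2}}{\sqrt{N^c}}+o(g^{3/2}).
\tag{17}
$$

This boundary therefore moves with temperature, contrary to the HF result reported in Refs. [3,4]. The anomalous terms are essential: deleting them from Eq. (16) would place FM below S at $\delta c_2=0$. Both thermal shifts enlarge the nematic region, whereas the zero-temperature shifts of Ref. [8] reduce it.

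### D. FM-C boundary

For $c_1=0$ and $c_2>0$, the set $\mathcal G=\{s=0\}$ is a single orbit of the symmetry group $U(1)\times SO(5)$. The trace in Eq. (5) is constant on it. The sign of $\delta c_1$ alone then decides between FM and C, and this boundary does not move.

## V. Conclusions

We have derived the pressure, the spin phase and the thermal cloud of a weakly interacting spin-$f$ gas from its Gibbs state in the thermodynamic limit. One matrix, $\mathcal H$, governs all three. The symmetry classification of the cloud and the selection of the polar and square phases found in HF theory are confirmed. The HF amplitudes of the cloud and the fixed FM-S boundary are not.

The theorem concerns the regularized contact interaction at weak coupling, with a field $j$ that vanishes together with $g$. It does not treat hard-core potentials, the critical region or metastable states, and it does not establish long-range order at $j=0$.

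## Appendix A: Reduction to two classical fields

We measure lengths in units of $\xi$, and put $\Omega=(L/\xi)^3$ and $\tau=\beta gN^c$. Then $\tau$ is a fixed multiple of $h^2$, $\beta\epsilon_{\boldsymbol k}=\tau k^2$, and $|k|\le k_{\max}=K/\sqrt\tau$. We label a coherent state by the eigenvalue $\sqrt{N^c}\varphi(x)$ of $\hat\psi$, and write $\varphi=\sqrt h\,u$. Scalar products are real. The letter $c$ denotes positive constants independent of $h$ and $L$, and $L$ is always large at fixed $h$.

Define

$$
U(\varphi)=\frac{e(\varphi)}{2g}-|\varphi|^2+\frac12,\qquad
U_1(\varphi)=\frac{\delta e(\varphi)}{2gh}-2\,\mathrm{Re}(\eta^\dagger\varphi),\qquad
\mathsf H=\tfrac12U'' .
$$

Then $U\ge\frac12(|\varphi|^2-1)^2$, and $U$ vanishes exactly on $\mathcal G$, where $\mathsf H=\mathcal H/(gN^c)$.

The reference system is $\beta\hat H_0=\tau\sum(k^2+h^2)\hat a^\dagger_{km}\hat a_{km}$. It has Gibbs state $\Gamma_0$, partition function $Z_0$ and occupations $n_k$. The Glauber-Sudarshan and Husimi distributions of $\Gamma_0$ are Gaussian measures $\mathsf G_-$ and $\mathsf G_+$, with weights $\exp[-\langle u,(C^\pm)^{-1}u\rangle]$ and

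$$
C_k^-=\tau n_k,\qquad C_k^+=\tau(n_k+1),\qquad \Big|C_k^\pm-\frac1{k^2+h^2}\Big|\le\tau .
\tag{A1}
$$

To probe the cloud, fix $0<\delta<1$ and let $\chi_k$ be the indicator of $|k|>\delta$. We add to $\beta\hat H$ the source $\tau\sum_k\chi_k(\hat a_k^\dagger X\hat a_k-n_k\mathrm{Tr}X)$, where $X$ is Hermitian and $\|X\|\le\delta^2/4$.

Let $V_-$ and $V_+$ be the normal and antinormal symbols of $\beta(\hat H-\hat H_0)$, source included. Antinormal ordering subtracts one contraction per mode, and $\mathsf G_+$ has one more unit of variance per mode than $\mathsf G_-$. Therefore the average of $V_\pm(I+W)$ over $W\sim\mathsf G_\pm$ is the same function of $I$ for both signs.

We compute it with $\mathsf G_-$. The variance of each complex component of $\sqrt hW$ is $\bar n=n_T/N^c+O(h^2)$. By Schur's lemma, the partial trace of $\mathcal W$ is $\bar g/2$. Averaging thus adds $\bar g\bar n|\varphi|^2+d\bar g\bar n^2/2$ to $(e+\delta e)/2$. Using Eq. (2), we obtain

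$$
V_\pm=v_0\Omega+\int V\,dx,\qquad V={:}\,h^{-1}U_h(\sqrt h\,u)+\chi u\cdot X\chi u\,{:},
\tag{A2}
$$

where $U_h=U+hU_1+O(h^2)|\varphi|^2$, and the colons denote Wick ordering with respect to $\mathsf G_\pm$. The constant is

$$
v_0=-\beta\xi^3\big[d\,n_T(\mu-\bar gn_T/2)+g(N^c)^2/2\big]+O(h).
$$

Also $\Omega^{-1}\ln Z_0=\beta\xi^3\mathcal P_{\rm id}+O(h)$. The quartic growth of $V_+$ ensures that $Z$ and all moments of the Gibbs state are finite.

Put $\mathcal F(\eta,X)=-\Omega^{-1}\ln(Z/Z_0)-v_0$. The Gibbs principle states that $\Omega(\mathcal F+v_0)$ is the minimum, over states $\Gamma$, of the mean perturbation plus the relative entropy $S(\Gamma|\Gamma_0)$. Relative entropy cannot increase under a channel [19]. We apply this to the preparation of coherent states and to their measurement, obtaining

$$
\mathcal F\le\Omega^{-1}S(\nu|\mathsf G_-)+\mathbb E_\nu V\quad\text{for every }\nu,\qquad
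\mathcal F\ge\Omega^{-1}S(\nu_*|\mathsf G_+)+\mathbb E_{\nu_*}V .
\tag{A3}
$$

Here $\nu_*$ is the Husimi distribution of the Gibbs state, and $\mathbb E$ includes the spatial average.

For a real matrix $\mathsf M\ge0$, let

$$
\begin{aligned}
J_X(\mathsf M)&=\frac12\int\frac{d^3k}{(2\pi)^3}\,\mathrm{tr}\Big\{\ln\Big(1+\frac{\mathsf M}{k^2}\Big)-\frac{\mathsf M}{k^2}+\chi_kX\Big[\frac1{k^2+\mathsf M}-\frac1{k^2}\Big]\Big\}\\
&=-\frac{\mathrm{tr}\,\mathsf M^{3/2}}{12\pi}-\frac{\mathrm{tr}(X\sqrt{\mathsf M})}{8\pi}+O(\delta\|X\|).
\end{aligned}
$$

Appendices B and C prove that

$$
\mathcal F_0-c_\delta\|X\|^2-o(1)\le\mathcal F\le\mathcal F_0+o(1),\qquad
\mathcal F_0=\min_{\Phi\in\mathcal G}\big[U_1(\Phi)+J_X(\mathsf H(\Phi))\big].
\tag{A4}
$$

Since $U_1+J_0=\beta\xi^3\omega$, the case $X=0$ is part (i) of the theorem.

For the other parts, concavity gives $\mathcal F(\eta+t\eta',tX)\le\mathcal F(\eta,0)+t\,\mathcal O$, where

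$$
\mathcal O=-\frac{2\,\mathrm{Re}(\eta'^\dagger\langle\hat\psi\rangle)}{\sqrt{N^c}}+\frac{\mathrm{Tr}[X(\rho^{nc}-n_T)]}{hN^c}+O(\delta\|X\|)+o(1).
$$

Insert Eq. (A4), let $h\to0$, and then let $t\downarrow0$. By compactness of $\mathcal G$, the lower limit of $\mathcal O$ is at least the minimum of $-2\,\mathrm{Re}(\eta'^\dagger\Phi)+J_X-J_0$ over the minimizers of $\omega$. For $X=0$ and arbitrary $\eta'$, this is (ii).

If the minimizer is unique, reversing the signs of $\eta'$ and $X$ gives equality. Finally, $\mathrm{tr}(X\sqrt{\mathcal H})=2\,\mathrm{Tr}(XR)$ and $hN^c=4\pi\gamma\sqrt{gN^c}$, which yields (iii).

## Appendix B: Upper bound

Write $C=C^-$, fix $\Phi\in\mathcal G$, and set $\mathsf H=\mathsf H(\Phi)$. In Eq. (A3), choose the Gaussian $\nu$ with mean $\Phi/\sqrt h$ and with $C_k$ replaced by $C_k'=(C_k^{-1}+\mathsf H)^{-1}$. Then

$$
\frac{S(\nu|\mathsf G_-)}\Omega=\frac1{2\Omega}\sum_k\mathrm{tr}\big[\ln(1+C_k\mathsf H)-C_k'\mathsf H\big]+O(h),
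$$

where the $O(h)$ is the cost of the mean. Since $C_k\le k^{-2}$, we have $\|C'_k-C_k\|\le c\min(k^{-2},k^{-4})$. The local variance of $u$ thus changes only by $O(1)$, and

$$
\mathbb E_\nu V=U_1(\Phi)+\frac1{2\Omega}\sum_k\mathrm{tr}\big[(\mathsf H+\chi_kX)(C_k'-C_k)\big]+O(h).
$$

By dominated convergence, the sum of the two expressions tends to $U_1(\Phi)+J_X(\mathsf H)$. This is the upper bound in Eq. (A4).

## Appendix C: Lower bound

Now write $C=C^+$, $\mathcal S=S(\nu_*|\mathsf G_+)/\Omega$ and $\|\cdot\|_p=(\mathbb E|\cdot|^p)^{1/p}$. We use $a\lesssim b$ to mean $a\le c_\theta h^{-\theta}b$ for every $\theta>0$, with $\delta$ fixed. Thus $k_{\max}\lesssim1/h$ and $C_k\lesssim(k^2+h^2)^{-1}$.

Put $\kappa=h^{-1/50}$. The subscripts $<$ and $>$ denote the parts with $|k|\le\kappa$ and $|k|>\kappa$. Equation (A3) and Appendix B give

$$
\mathcal S+\mathbb EV\le\mathcal F\le c .
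\tag{C1}
$$

### 1. A priori bounds

The Wick constant $h\Omega^{-1}\sum C_k$ is $\lesssim1$, and $U$ has quartic growth. Equation (C1) and $\mathcal S\ge0$ therefore imply $\|\varphi\|_4\lesssim1$.

Talagrand's inequality [20] bounds the squared Wasserstein distance from a standard Gaussian by twice the relative entropy. In our normalization, it provides a coupling

$$
u=W+I,\qquad u\sim\nu_*,\quad W\sim\mathsf G_+,\qquad \mathrm E\langle I,C^{-1}I\rangle\le\Omega\mathcal S ,
$$

where $\mathrm E$ is the expectation alone. No independence is assumed. With $v=\sqrt hI$ and $\mathcal A=1+\mathcal S+\mathbb EU(v)/h$, we have

$$
\|v\|_4\lesssim1,\qquad\|\nabla v\|_2\lesssim\sqrt{h\mathcal A},\qquad\|\nabla v\|_4\lesssim1/h .
$$

The last bound is Bernstein's inequality for trigonometric polynomials. The binomial formula for Wick powers reads

$$
h^{-1}{:}U_h(\sqrt hu){:}=\sum_{n=0}^4\frac{h^{n/2-1}}{n!}\,U_h^{(n)}(v)\,[{:}W^n{:}] .
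\tag{C2}
$$

The term $n=4$ has zero mean. To estimate the terms $n=1,2,3$, let $\mathsf Z$ be one of the fields in the table below, and let $Y=(1-\nabla^2)^{-1}\mathsf Z$. For a polynomial $p$ of degree at most 3,

$$
\mathbb E\,p(v)\mathsf Z=\mathbb E\,p(v)Y+\mathbb E\,p'(v)\nabla v\cdot\nabla Y .
\tag{C3}
$$

All finite moments of a Gaussian polynomial of bounded degree are controlled by its second moment [21].

Consider the last term of Eq. (C3). Where $|\nabla Y|\le h^{-\theta}\|\nabla Y\|_2$, we use $\|p'(v)\|_2\|\nabla v\|_2$. The complementary event has probability smaller than any power of $h$, and there we use Hölder's inequality with $\|\nabla v\|_4$. This term is therefore $\lesssim\sqrt{h\mathcal A}\,\|\nabla Y\|_2$.

The first term is $\lesssim\|Y\|_2$ if $\deg p\le2$. For $p=U_h'$ it is $\lesssim\sqrt{h\mathcal A}\,\|Y\|_2$. Indeed, $|U'|\le c(1+|v|)\sqrt U$, which follows from $U\ge0$ and Taylor's formula on bounded sets, and from quartic growth elsewhere.

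The spectral densities of the fields $\mathsf Z$ are convolutions of $C$ or of its parts, supported in $|k|\le3k_{\max}$. Integrating them against $(1+k^2)^{-2}$ and $k^2(1+k^2)^{-2}$ gives the following bounds, all in the sense of $\lesssim$.

| $\mathsf Z$ | Spectral density | $\lVert Y\rVert_2$ | $\lVert\nabla Y\rVert_2$ |
|---|---|---|---|
| $W$ | $k^{-2}$ | $1$ | $1$ |
| $W_>$ | $k^{-2}$ on $k>\kappa$ | $\kappa^{-1/2}$ | $\kappa^{-1/2}$ |
| ${:}W^2{:}$ | $(h+k)^{-1}$ | $1$ | $1$ |
| ${:}W^2{:}-{:}W_<^2{:}$ | $(\kappa+k)^{-1}$ | $\kappa^{-1/2}$ | $1$ |
| ${:}W^3{:}$ | $1$ | $1$ | $h^{-1/2}$ |

The means of the terms $n=1,2,3$ in Eq. (C2) are thus $\lesssim\sqrt{\mathcal A}$, $1+\sqrt{h\mathcal A}$ and $\sqrt{h\mathcal A}$, respectively. The term $n=0$ differs from $\mathbb EU(v)/h$ by an amount $\lesssim1$.

The source has mean $\mathbb E[2\chi W\cdot X\chi I+\chi I\cdot X\chi I]$. Its first part is $\lesssim\|\nabla I\|_2\,\||\nabla|^{-1}\chi W\|_2\lesssim\sqrt{\mathcal A}$. Its second part is at most $\mathcal S/2$ in modulus, because $\|X\|\chi_kC_k\le1/2$. Equation (C1) now gives $\mathcal A\lesssim1+\sqrt{\mathcal A}$, that is,

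$$
\mathcal A\lesssim1 .
$$

### 2. Removal of the high momenta

Define $\tilde\varphi=v+\sqrt hW_<=\varphi_<+v_>$. We compare Eq. (C2) with the same expansion for $W_<$. By the table, the means of the terms $n=1,2$ change by $\lesssim\kappa^{-1/2}$. The terms $n=3$ are $\lesssim\sqrt h\,\kappa^{3/2}$ in both expansions, using the Cauchy-Schwarz inequality for $W_<$. The modes above $\kappa$ contribute $\lesssim\kappa^{-1/2}$ to the source, since $\|\nabla I\|_2\lesssim1$.

Undoing the Wick ordering of $W_<$, we find

$$
\mathbb EV=\mathbb E\Big[\frac{U(\tilde\varphi)}h+U_1(\tilde\varphi)-\frac{\sigma_<}2\mathrm{tr}\,\mathsf H(\tilde\varphi)\Big]+\mathbb E\,{:}\chi u_<\cdot X\chi u_<{:}+o(1),
\tag{C4}
$$

where $\sigma_<=\Omega^{-1}\sum_{|k|\le\kappa}C_k\le c\kappa$. Together with Eq. (C1) and the a priori bounds, this gives

$$
\mathbb EU(\tilde\varphi)\lesssim h\kappa,\qquad\|\nabla\tilde\varphi\|_2^2\lesssim h\kappa^3,\qquad\|\tilde\varphi-\varphi_<\|_2\lesssim\sqrt h/\kappa .
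\tag{C5}
$$

### 3. Local order parameter

Divide the box into equal cubes of side between $\kappa$ and $2\kappa$. Set $r=h^{2/5}$ and $\varepsilon=h^{1/4}$. Call a cube *good* if its average of $\kappa^2|\nabla\tilde\varphi|^2+U(\tilde\varphi)$ is at most $r^2$, and *bad* otherwise.

By Eq. (C5), the expected fraction of bad cubes is $\lesssim h^{1/5}\kappa^5$. The bracket in Eq. (C4) is at least $-c\kappa$ pointwise, so bad cubes contribute at least $-o(1)$.

Give each good cube the label $b$, defined as the average of $\tilde\varphi$ rounded to a grid of mesh $h$. The labels are bounded. The Sobolev-Poincaré inequality bounds the cube average of $|\tilde\varphi-b|^n$ by $cr^n$ for $n\le4$. Expanding $U$ about the unrounded average then gives $U(b)\le cr^2$. Define

$$
q_b(y)=U(b)+U'(b)y+y\cdot(\mathsf H(b)+\varepsilon)y .
$$

We claim that $\mathsf H(b)+\varepsilon>0$ and $q_b\ge0$ for small $h$. Since $U\ge0$, the second-order Taylor polynomial of $U$ at $b$ is at least $-c|y|^3$ for $|y|\le1$. Take $\varrho=\varepsilon/(4c)$ with this constant $c$, and note that $U(b)=o(\varepsilon^3)$. Adding the inequalities for $y$ and $-y$ at $|y|=\varrho$ gives $\mathsf H(b)\ge-\varepsilon/2$, so $q_b$ is convex. Moreover, $q_b\ge0$ for $|y|\le\varrho$, and $q_b\ge\varepsilon\varrho^2/2>q_b(0)$ for $|y|=\varrho$. The minimum of $q_b$ thus lies in this ball, which proves the claim.

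On good cubes we make three replacements in Eq. (C4).

1. We replace $U(\tilde\varphi)$ by $q_b(\tilde\varphi-b)$. The error is at most $c(r^3+\varepsilon r^2)/h=o(1)$.
2. We replace $\tilde\varphi$ by $\varphi_<$ inside $q_b$. As $q_b\ge0$, we have $|q_b(y+z)-q_b(y)|\le c\sqrt{q_b(y)}\,|z|+c|z|^2$. By Eq. (C5), the error is $\lesssim\kappa^{-1/2}$.
3. We replace $U_1(\tilde\varphi)$ by $U_1(b)$, and $\mathsf H(\tilde\varphi)$ by $\mathsf H(b)+\varepsilon$. The error is at most $c\kappa(r+\varepsilon)=o(1)$.

Let $\mathsf M(x)=\mathsf H(b)+\varepsilon$ on good cubes and $\mathsf M(x)=0$ on bad ones. We have shown that

$$
\mathbb EV\ge\frac{\mathrm E\,Q(u)}\Omega+\mathbb E\Big[1_{\rm good}U_1(b)-\frac1{2\Omega}\sum_{|k|\le\kappa}C_k\,\mathrm{tr}(\mathsf M+\chi_kX)\Big]-o(1),
\tag{C6}
$$

where

$$
Q(u)=h^{-1}\int_{\rm good}q_b(\varphi_<-b)\,dx+\langle\chi u_<,X\chi u_<\rangle .
$$

### 4. Gaussian integral

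Fix a configuration of labels, counting "bad" as a label. Then $\langle u,C^{-1}u\rangle+Q(u)$ is a nonnegative quadratic polynomial. On the modes $|k|\le\kappa$, its quadratic part is $\mathsf K+\Pi_<\mathsf M\Pi_<$, where $\mathsf K_k=C_k^{-1}+\chi_kX>0$. Completing the square gives

$$
\int e^{-Q}\,d\mathsf G_+\le e^{-D},\qquad D=\tfrac12\ln\det\big[C(\mathsf K+\Pi_<\mathsf M\Pi_<)\big].
$$

The number $\mathcal N$ of configurations satisfies $\ln\mathcal N\le c\,\Omega\kappa^{-3}\ln(1/h)$. Let $Q_*(u)$ be the minimum of $Q(u)-D$ over all of them. Then $\int e^{-Q_*}d\mathsf G_+\le\mathcal N$, and the classical Gibbs principle gives $\Omega\mathcal S+\mathrm EQ_*\ge-\ln\mathcal N$. For the actual random labels, it follows that

$$
\mathcal S+\Omega^{-1}\mathrm E\,Q\ge\Omega^{-1}\mathrm E\,D-o(1).
\tag{C7}
$$

It remains to bound $D$. Extend $\mathsf K$ to all $|k|>\kappa$ by $\Theta+k^2$. Apply the min-max principle and the Golden-Thompson inequality $\mathrm{Tr}\,e^{Y_1+Y_2}\le\mathrm{Tr}\,e^{Y_1}e^{Y_2}$ [22], and let $\Theta\to\infty$. The trace over the low modes then obeys

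$$
\mathrm{Tr}\,e^{-t(\mathsf K+\Pi_<\mathsf M\Pi_<)}\le\frac1\Omega\sum_{|k|\le\kappa}\int dx\,\mathrm{tr}\big[e^{-t\mathsf K_k}e^{-t\mathsf M(x)}\big].
$$

Let $X_a$ and $|a\rangle$ be the eigenvalues and eigenvectors of $X$ on $\mathbb R^{2d}$. Using $\ln y=\int_0^\infty(e^{-t}-e^{-ty})\,dt/t$, we obtain

$$
D\ge\frac1{2\Omega}\sum_{|k|\le\kappa}\int dx\sum_a\langle a|\ln\big[1+C_k(\mathsf M(x)+\chi_kX_a)\big]|a\rangle .
$$

Since $\ln(1+y)\ge y-y^2$ for $y\ge-\frac12$, the sum over $a$ is at least

$$
\mathrm{tr}\ln(1+C_k\mathsf M)+\chi_k\,\mathrm{tr}\big[X(C_k^{-1}+\mathsf M)^{-1}\big]-2d\,\chi_k\|X\|^2C_k^2 .
$$

We combine this with Eqs. (C1), (C6) and (C7). For $|k|\le\kappa$ we have $C_k\le2/k^2$, and $C_k\to k^{-2}$ at fixed $k$. Dominated convergence, uniform over bounded $\mathsf M\ge0$, gives

$$
\mathcal F\ge\mathbb E\big[1_{\rm good}\big(U_1(b)+J_X(\mathsf H(b)+\varepsilon)\big)\big]-c_\delta\|X\|^2-o(1).
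$$

The fraction of good cubes tends to one. Their labels approach $\mathcal G$ uniformly, because $U(b)\le cr^2$. Continuity of $U_1$ and $J_X$ yields the lower bound in Eq. (A4), and the theorem is proved.

## References

[1] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[2] Y. Kawaguchi, N. T. Phuc, and P. B. Blakie, Phys. Rev. A **85**, 053611 (2012).

[3] E. Serrano-Ensástiga and F. Mireles, arXiv:2302.10337.

[4] E. Serrano-Ensástiga and F. Mireles, arXiv:2211.16428.

[5] A. M. Turner, R. Barnett, E. Demler, and A. Vishwanath, Phys. Rev. Lett. **98**, 190404 (2007).

[6] J. L. Song, G. W. Semenoff, and F. Zhou, Phys. Rev. Lett. **98**, 160408 (2007).

[7] S. Uchino, M. Kobayashi, and M. Ueda, Phys. Rev. A **81**, 063632 (2010).

[8] N. T. Phuc, Y. Kawaguchi, and M. Ueda, Phys. Rev. A **88**, 043629 (2013).

[9] R. Seiringer, Commun. Math. Phys. **279**, 595 (2008); J. Yin, J. Stat. Phys. **141**, 683 (2010).

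[10] T. D. Lee and C. N. Yang, Phys. Rev. **112**, 1419 (1958).

[11] A. Deuchert, P. T. Nam, and M. Napiórkowski, arXiv:2501.19396.

[12] M. Brooks, J. Oldenburg, and D. Saint Aubin, arXiv:2612.40757.

[13] M. Biskup, L. Chayes, and S. A. Kivelson, Ann. Henri Poincaré **5**, 1181 (2004).

[14] M. Lewin, P. T. Nam, and N. Rougerie, J. Éc. polytech. Math. **2**, 65 (2015).

[15] H. Liang, arXiv:2609.26518.

[16] N. Barashkov and M. Gubinelli, Duke Math. J. **169**, 3339 (2020).

[17] R. Barnett, D. Podolsky, and G. Refael, arXiv:0903.1863.

[18] K. R. Lea, M. J. M. Leask, and W. P. Wolf, J. Phys. Chem. Solids **23**, 1381 (1962).

[19] G. Lindblad, Commun. Math. Phys. **40**, 147 (1975).

[20] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996).

[21] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 5.

[22] S. Golden, Phys. Rev. **137**, B1127 (1965); C. J. Thompson, J. Math. Phys. **6**, 1812 (1965).
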